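# A short proof of the double-2d theorem for extremal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brosowsky, Page, Ryan and Smith generalized Schläfli's double six to smooth extremal surfaces of degree $d$. They proved that such a surface carries at least $(\frac1{16}-o(1))d^{14}$ "double $2d$'s", and that for $d\le4$ or $d\ge11$ each is a union of two quadric sections. We give a short elementary proof, with the same exact lower bound and with $d\ge11$ improved to $d\ge9$. Separately, we show that the structure statement, conjectured for all $d$, fails for $d=6$ and $d=8$, and we raise the exponent $14$ to $16$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, let $q=p^e$ with $e\ge1$, and put $d=q+1$. Throughout, $X\subset\mathbb P^3$ is a **smooth extremal surface**, that is, a surface $\sum a_{ij}x_i^qx_j=0$ with $(a_{ij})$ invertible.

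A **quadric configuration** consists of two sets of $d$ pairwise skew lines, each line meeting every line of the other set. A **double $2d$** consists of two sets of $2d$ pairwise skew lines, each line meeting exactly $d+2$ lines of the other set.

**Theorem 1.**

(a) *$X$ contains a double $2d$.*

(b) *If $d\ge5$, then $X$ contains at least $\frac1{16}(q^3+1)(q^2+1)(q-1)^2q^7$ double $2d$'s.*

(c) *If $d\le4$ or $d\ge9$, every double $2d$ on $X$ is a union of two quadric configurations.*

(d) *If $d\ge5$, a double $2d$ on $X$ is such a union in at most one way.*

### Previous work

With $d\ge11$ in place of $d\ge9$, this is the main result of Brosowsky, Page, Ryan and Smith [BPRS, Theorems 6.0.2 and 6.0.4, Corollary 6.3.2]. They conjecture that (c) holds in every degree, and report a computer verification for $d=5$. Lines on these surfaces are studied further in [B+, C, PRS], but I know of no other proof of this theorem.

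Their proof of (b) classifies the plane sections of $X$ and develops a duality theory of "star chords". It then proves that $\operatorname{Aut}X$ is transitive on stars, on star chords, on skew pairs, on skew triples, and on quadrics with two marked chords. Finally it counts all quadric configurations and classifies the pairs whose quadrics share a chord.

### What is new

Our proof needs none of those steps.

- For (a) we use the same lines as [BPRS], but read off all their incidences directly. This removes their tangency argument.
- For (b), each of these examples determines the coordinate quadrilateral. The bound is then $\binom d2$ times the index of a group of monomial matrices in the unitary group.
- For (c), one symmetric inequality replaces three separate incidence counts in [BPRS, §6.4], on which it is modelled. A pigeonhole argument then gives the larger range.

Sections 2–4 contain the whole proof of Theorem 1. For completeness, Section 5 gives short proofs of the other principal statements of [BPRS], which we do not need for Theorem 1. A **star point** is a point lying on $d$ lines of $X$.

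**Theorem 2** (known). *Two lines of $X$ that meet do so at a star point, and the tangent plane there cuts $X$ in $d$ concurrent lines. There are exactly $(q^2+1)(q^3+1)$ star points and $d^2(d^2-3d+3)$ lines. The projective automorphism group of $X$ is transitive on ordered triples of skew lines, and each such triple lies in a unique quadric configuration.*

Section 6 proves two complements which, to my knowledge, are new.

**Theorem 3.**

(i) *For $d=6$ and $d=8$, $X$ has a double $2d$ containing no quadric configuration.*

(ii) *As $d\to\infty$, $X$ has at least $(\frac1{16}-o(1))d^{16}$ double $2d$'s.*

Thus the conjecture of [BPRS] is false, and the threshold $9$ is sharp. Since $d=7$ does not occur, the only degree not decided here is their computer-checked case $d=5$.

## 2. Three standard facts

**(F1) Quadrics.** Three skew lines lie on a unique quadric $Q$, which is smooth. They belong to one ruling, and the lines meeting all three form the other ruling. The curve $X\cap Q$ has bidegree $(d,d)$, so each ruling contains at most $d$ lines of $X$. Hence a quadric configuration on $X$ equals $X\cap Q$, where $Q$ is the quadric through any three of its skew lines.

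**(F2) Normal form** (Lang [L]). Every form $\sum a_{ij}u_i^qv_j$ on $k^n$ with invertible matrix $a$ has an orthonormal basis.

Indeed, a change of basis $g$ replaces $a$ by $(g^{[q]})^{\top}ag$, where $g^{[q]}=(g_{ij}^q)$. The differential of this map at $g=1$ is the bijection $\xi\mapsto a\xi$. So every orbit contains a dense open subset of $\mathrm{GL}_n$, and there is only one orbit.

After rescaling two coordinates, we may therefore take
$$X:\quad x^d-y^d-z^d+w^d=0 .$$
Write $h(u,v)=u_1^qv_1-u_2^qv_2-u_3^qv_3+u_4^qv_4$. Over $F=\mathbb F_{q^2}$ this form is Hermitian. Its isometry group $G\subset \mathrm{GL}_4(F)$ preserves $X$.

**(F3) The order of the unitary group.**
$$|G|=q^6(q+1)(q^2-1)(q^3+1)(q^4-1).$$

Indeed, the norm $t\mapsto t^d$ maps $F^*$ onto $\mathbb F_q^*$ with fibres of size $d$. By Gram–Schmidt, every nondegenerate Hermitian space over $F$ has an orthonormal basis. Let $\nu_n$ be its number of unit vectors in dimension $n$. Solving for the last coordinate gives $\nu_n=\nu_{n-1}+d(q^{2n-2}-\nu_{n-1})$, with $\nu_0=0$. So $\nu_n=q^{n-1}(q^n-(-1)^n)$. Counting orthonormal bases gives $|G|=\nu_4\nu_3\nu_2\nu_1$.

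## 3. Existence, uniqueness and the count

**Proof of Theorem 1(a).** For $d$-th roots of unity $a$ and $s$, consider the lines
$$L(a,s):\ x=sy,\ z=asw, \qquad\qquad M(a,s):\ x=sz,\ y=asw .$$
They lie on $X$ and on the quadric $Q_a:\ yz=axw$. These are classical lines of the Fermat surface (see, for example, [ARM]). Their incidences are as follows.

- $L(a,s)$ meets $M(b,t)$ if and only if $a=b$. A common point must have $w\neq0$, and with $w=1$ the equations say $z=as$, $y=bt$ and $x=sbt=tas$.
- $L(a,s)$ meets $L(b,t)$ if and only if $s=t$ or $as=bt$, because the equations split into a system in $x,y$ and a system in $z,w$. Exchanging $y$ and $z$ gives the same rule for the lines $M$.

Let $\mathcal L_a$ and $\mathcal M_a$ be the sets of $d$ lines obtained by varying $s$. Then $\mathcal L_a\cup\mathcal M_a$ is a quadric configuration. For $a\ne b$, each of the sets
$$\mathcal L_a\cup\mathcal M_b\qquad\text{and}\qquad\mathcal M_a\cup\mathcal L_b$$
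consists of $2d$ skew lines. In the second set, $L(a,s)$ meets exactly the $d$ lines of $\mathcal M_a$ and the two lines $L(b,s)$ and $L(b,as/b)$. The other cases are symmetric. So these sets form a double $2d$, which we call $D_{ab}$. ∎

**Proof of Theorem 1(d).** Suppose a quadric configuration $C$ lies in the union of quadric configurations $C_1$ and $C_2$. Among $d\ge5$ skew lines of $C$, three belong to the same $C_i$. Then $C=C_i$ by (F1). ∎

**Proof of Theorem 1(b).** By (d), $D_{ab}$ determines the pair $\{Q_a,Q_b\}$. It therefore determines the skew quadrilateral
$$\Gamma=Q_a\cap Q_b=\{xw=yz=0\},$$
which does not depend on $a,b$.

Let $H$ be the stabilizer of $\Gamma$ in $G$. An element of $H$ permutes the vertices of $\Gamma$, which are the coordinate points, by one of the $8$ symmetries of a quadrilateral. It is thus a monomial matrix. Since it is an isometry, each nonzero entry has a prescribed $d$-th power. Hence $|H|\le 8d^4$.

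Let $g$ run over representatives of $G/H$, and $\{a,b\}$ over pairs of distinct $d$-th roots of unity. The double $2d$'s $gD_{ab}$ are all different, since $gD_{ab}$ determines $g\Gamma$, hence $g$, hence $\{a,b\}$. By (F3), their number is at least
$$\binom d2\frac{|G|}{8d^4}=\frac1{16}(q^3+1)(q^2+1)(q-1)^2q^7. \qquad ∎$$

## 4. Structure

Let $A,B$ be the two sets of a double $2d$ on $X$. Given a smooth quadric, let $S$ be the set of lines of $A$ in one ruling, and $T$ the set of lines of $B$ in the other. Call $(S,T)$ a **block** if $|S|,|T|\ge3$. By (F1):

- $|S|,|T|\le d$;
- a line of $B$ meeting three lines of $S$ belongs to $T$, and a line of $A$ meeting three lines of $T$ belongs to $S$;
- three lines of $A$ with at least three common transversals in $B$ lie in a block, and $T$ is the set of those transversals.

**Lemma.** *Every block has size $3\times3$, $4\times4$ or $d\times d$. If there is a $d\times d$ block, then $A\cup B$ is a union of two quadric configurations.*

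*Proof.* Put $s=|S|$ and $t=|T|$. By symmetry assume $s\ge t$. We may also assume $s\geq4$. Counting incidences between $S$ and $B\setminus T$ gives $s(d+2-t)\le2(2d-t)$, that is,
$$(s-4)(d-t)+2(s-t)\le0 .$$
Both terms are nonnegative, so both vanish. Thus $s=t\in\{4,d\}$.

Now let $s=t=d$. A line of $B\setminus T$ meets at most two lines of $S$, so it meets all $d$ lines of $A\setminus S$. Hence $(A\setminus S,\,B\setminus T)$ is a second quadric configuration. ∎

**Proof of Theorem 1(c).** It suffices to find a $d\times d$ block. Each line misses exactly $d-2$ lines of the other set.

*Case $d=3$.* Any three lines of $A$ together miss at most three lines of $B$. So they lie in a block, which is $3\times3$.

*Case $d=4$.* Take the two lines of $A$ that miss a given line of $B$. Together they miss two or three lines of $B$. If two, add any third line of $A$. If three, those three lines account for six misses, so we can add a third line of $A$ that misses one of them. Either way we have three lines that together miss at most four lines of $B$. They lie in a block with $|T|\ge4$, which is $4\times4$ by the Lemma.

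*Case $d\ge9$.* Suppose there is no $d\times d$ block. By the Lemma, all blocks have $|S|,|T|\le4$.

Fix $\ell\in A$. The $d+2$ lines of $B$ meeting $\ell$ have $(d+2)(d+1)$ incidences with the other $2d-1$ lines of $A$, and
$$(d+2)(d+1)-6(2d-1)=(d-1)(d-8)>0.$$
So $\ell$ and some other $\ell'\in A$ have a set $P\subset B$ of seven common transversals.

The remaining $2d-2$ lines of $A$ have $7d$ incidences with $P$. Each meets at most four lines of $P$, since otherwise it would lie with $\ell,\ell'$ in a block with $|T|\ge5$. So at least $7d-3(2d-2)=d+6\ge15$ of them meet exactly four lines of $P$ and miss the other three.

Each missed triple contains three pairs, and $15\cdot3>2\binom72$. So some pair of lines of $P$ is missed by three of these lines, say $m_1,m_2,m_3$. Each $m_i$ meets four of the other five lines of $P$. Hence $m_2$ and $m_3$ each meet at least three of the four that $m_1$ meets. The block through $\ell,\ell',m_1$ therefore contains $m_2$ and $m_3$, contradicting $|S|\le4$. ∎

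This completes the proof of Theorem 1.

## 5. Lines, stars and skew triples: proof of Theorem 2

**Lines and stars.** This is the standard argument of Hermitian geometry; see [BC, S], and [C] for algebraically closed fields.

For a subspace $W\subset k^4$, put $W^\perp=\{v:h(W,v)=0\}$. Expanding $h(su+tv,su+tv)$ in $s,t$ shows that a line $\mathbb PW$ lies on $X$ exactly when $h(W,W)=0$, that is, when $W=W^\perp$. Let $\phi$ raise coordinates to the power $q^2$. The identity $h(v,\phi u)=h(u,v)^q$ then gives $\phi W\subset W$. So every line of $X$ is defined over $F$, and so is every point where two lines meet.

Conversely, let $[v]\in X$ with $v\in F^4$. Then $h$ induces a nondegenerate form on the two-dimensional space $v^\perp/kv$. By (F2), this form has exactly $d$ isotropic points. So the tangent plane $\mathbb P(v^\perp)$ cuts $X$ in $d$ lines through $[v]$.

Thus the star points are exactly the $F$-points of $X$. On $F^4$, the function $h(v,v)$ takes each value in $\mathbb F_q^*$ exactly $\nu_4$ times. The number of star points is therefore
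$$\frac{q^8-1-(q-1)\nu_4}{q^2-1}=(q^2+1)(q^3+1).$$
Each lies on $d$ lines, and each line contains $q^2+1$ of them. So there are $d(q^3+1)=d^2(d^2-3d+3)$ lines.

**Skew triples** (compare [H, 19.3.1]). Given an ordered triple of skew lines on $X$, identify $k^4$ with $W\oplus W$ so that the lines are the two summands and the diagonal. Since $h$ vanishes on all three,
$$h\big((u,u'),(v,v')\big)=\beta(u,v')-\beta(u',v)$$
for a nondegenerate form $\beta$ on $W$. By (F2), choose an orthonormal basis for $\beta$. In the resulting coordinates, the equations of $X$ and of the three lines do not depend on the triple. This proves transitivity.

The quadric through the three lines consists of the points $(su,tu)$. On it, the equation of $X$ becomes $(s^qt-st^q)\,\beta(u,u)=0$. Each factor has $d$ distinct zeros in $\mathbb P^1$, so this is a quadric configuration. It is unique by (F1). ∎

## 6. Complements: proof of Theorem 3

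### (i) The exceptional degrees

Here, and only here, we use the classical duality [PT, 3.2.3]. The $F$-lines of $X$ correspond bijectively to the points of an elliptic quadric in $\mathbb P^5(\mathbb F_q)$, and two lines meet exactly when their points are orthogonal. For odd $q$, the nondegenerate quadric $\sum_{i=1}^6c_ix_i^2=0$ is elliptic exactly when $-\prod c_i$ is a nonsquare. We use the inner product $\sum c_ix_iy_i$.

**Degree $8$.** Over $\mathbb F_7$ take $c=(1,1,2,2,4,4)$. Then $-\prod c_i=-1$ is a nonsquare, and $\sum c_i=\sum c_i^{-1}=0$. For sign vectors $\varepsilon,\eta\in\{\pm1\}^6$, put
$$A=\Big\{[(\varepsilon_i)]:\prod\varepsilon_i=1\Big\},\qquad B=\Big\{[(\eta_i/c_i)]:\prod\eta_i=-1\Big\}.$$
Each set consists of $16$ points of the quadric. The pattern is borrowed from the $32$ lines on the quartics of Traynard and Barth–Nieto [BN].

Up to an overall sign, two distinct points of the same set differ in exactly two places $i,j$. Their inner product is $-2(c_i+c_j)$ or $-2(c_i^{-1}+c_j^{-1})$, which is never zero. A point of $A$ and a point of $B$ have inner product $\sum\varepsilon_i\eta_i$. This vanishes exactly when the signs differ in three places. So each line meets $\frac12\binom63=10$ lines of the other set, and we have a double $16$.

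Two lines of $A$ have only $\frac12\cdot2\binom42=6$ common transversals in $B$. A quadric configuration would require $8$.

**Degree $6$.** Over $\mathbb F_5$ take $c=(1,1,1,2,2,2)$, with basis $e_1,e_2,e_3,f_1,f_2,f_3$. Here $-\prod c_i=2$ is a nonsquare. For $\{i,j,l\}=\{1,2,3\}$ and independent signs, put
$$A_i=\{[e_i\pm f_j\pm f_l]\},\qquad B_i=\{[2f_i\pm e_j\pm e_l]\}.$$
Then $A=\bigcup A_i$ and $B=\bigcup B_i$ each consist of $12$ points of the quadric. Inner products of distinct points lie in $\{1,\pm2\}$ within $A$, and in $\{3,\pm1\}$ within $B$. So both sets are skew.

All of $A_i$ is orthogonal to all of $B_i$. For $i\ne j$, the points $e_i+\eta f_j\pm f_l$ and $2f_j+\varepsilon e_i\pm e_l$ have inner product $\varepsilon-\eta$. So each line meets $4+2+2=8$ lines of the other set, and we have a double $12$.

Any six lines of $A$ include two from different sets $A_i$. These have only $2+2+1=5$ common transversals in $B$. A quadric configuration would require $6$. ∎

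### (ii) More double $2d$'s

We repeat the count of Section 3 with a larger family. Assume $d\ge5$.

Put $v=(x,w)$ and $v'=(y,z)$. Let $U$ be the unitary group of $F^2$, so $|U|=\nu_1\nu_2$. Identify $g\in U$ with the line $v'=gv$ on $X$. Lines $g,g'$ meet exactly when $\det(g-g')=0$, so left and right multiplication preserve incidence.

By Section 5, every line of $X$ disjoint from the axis $v=0$ belongs to $U$. A line of $X$ through $(0,v_0')$ lies in the tangent plane $k^2\oplus kv_0'$, so it also meets the axis $v'=0$. Each axis contains $d$ points of $X$. Hence all but at most $d^2$ lines of $X$ belong to $U$.

The set $\mathcal L=\mathcal L_1$ is the subgroup $\{\operatorname{diag}(s^{-1},s):s^d=1\}$. The set $\mathcal M=\mathcal M_1$ is the coset $\sigma\mathcal L=\mathcal L\sigma$, where $\sigma$ swaps the coordinates. Call a line of $X$ **good** if it meets exactly two lines of $\mathcal L$ and none of $\mathcal M$.

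*There are many good lines.* Fix two lines of $\mathcal L$. The tangent plane at an $F$-point of either one meets the other in a single point. So they have $q^2+1$ transversals on $X$, exactly one through each $F$-point of either line. Of these, $d$ form $\mathcal M$. Each of the other $q^2-q$ meets $Q_1$ in just two points, neither on a line of $\mathcal M$, and so is good. This gives $\binom d2(q^2-q)$ good lines. Discarding $O(d^2)$ of them leaves $(\frac12-o(1))d^4$ good non-monomial matrices $g\in U$.

*Good lines give double $2d$'s.* For such a $g$ and any $u\in U$, let $D(u,g)$ consist of the sets
$$u\mathcal L\cup ug\mathcal M\qquad\text{and}\qquad u\mathcal M\cup ug\mathcal L .$$
To check that this is a double $2d$, we may take $u=1$. Right multiplication by the group $\mathcal L\cup\mathcal M$ shows three things:

- each line of $g\mathcal L$ meets exactly two lines of $\mathcal L$, and conversely;
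- the same holds for $g\mathcal M$ and $\mathcal M$;
- there are no incidences between $g\mathcal L$ and $\mathcal M$, or between $g\mathcal M$ and $\mathcal L$.

Since $\mathcal L\cup\mathcal M$ and $g\mathcal L\cup g\mathcal M$ are quadric configurations, $D(u,g)$ is a double $2d$.

Given $D(u,g)$, there are at most $4d$ choices for its line $u$. These determine the coset $g(\mathcal L\cup\mathcal M)$, which has $d$ good elements. So the family has at least $(\frac18-o(1))d^2|U|$ distinct members.

*Counting translates.* Let $f$ be the product of the two coordinates on $k^2$. By Theorem 1(d), $D(u,g)$ determines its two quadrics
$$f(v)=f(u^{-1}v')\qquad\text{and}\qquad f(v)=f((ug)^{-1}v').$$
The right-hand sides are not proportional, because $g$ is not monomial. A form $xw+r(y,z)$ with $r\neq0$ is irreducible. So the only reducible quadric in their pencil is $f(u^{-1}v')=f((ug)^{-1}v')$. It consists of two distinct planes, because it cuts the line $ug$ in the two points where that line meets the first quadric.

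These planes meet in the axis $v'=0$, which cuts both quadrics in $[1:0:0:0]$ and $[0:0:0:1]$. Thus $D(u,g)$ determines this pair of points, whose stabilizer in $G$ has order $2d^2|U|$. As in Section 3, translates of the family by distinct coset representatives are disjoint. The number of double $2d$'s is therefore at least
$$\frac{|G|}{2d^2|U|}\cdot\Big(\frac18-o(1)\Big)d^2|U|=\Big(\frac1{16}-o(1)\Big)d^{16}.\qquad ∎$$

## References

- **[ARM]** S. Andria, J. Rojas, W. Mangueira, *Maximal number of skew lines on Fermat surfaces*, arXiv:2403.15666.
- **[BN]** W. Barth, I. Nieto, *Abelian surfaces of type (1,3) and quartic surfaces with 16 skew lines*, J. Algebraic Geom. 3 (1994), 173–222.
- **[BC]** R. C. Bose, I. M. Chakravarti, *Hermitian varieties in a finite projective space $PG(N,q^2)$*, Canad. J. Math. 18 (1966), 1161–1182.
- **[B+]** A. Brosowsky, H. Du, M. Krishna, S. Nair, J. Page, T. Ryan, *Maximal skew sets of lines on a Hermitian surface and a modified Bron–Kerbosch algorithm*, arXiv:2211.16580.
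- **[BPRS]** A. Brosowsky, J. Page, T. Ryan, K. E. Smith, *Geometry of smooth extremal surfaces*, arXiv:2110.15908. Numbering follows the 2021 arXiv version.
- **[C]** R. Cheng, *$q$-bic hypersurfaces and their Fano schemes*, arXiv:2307.06160.
- **[H]** J. W. P. Hirschfeld, *Finite Projective Spaces of Three Dimensions*, Oxford University Press, 1985.
- **[L]** S. Lang, *Algebraic groups over finite fields*, Amer. J. Math. 78 (1956), 555–563.
- **[PRS]** J. Page, T. Ryan, K. E. Smith, *Smooth surfaces with maximal lines*, arXiv:2406.15868.
- **[PT]** S. E. Payne, J. A. Thas, *Finite Generalized Quadrangles*, 2nd ed., European Mathematical Society, 2009.
- **[S]** B. Segre, *Forme e geometrie hermitiane, con particolare riguardo al caso finito*, Ann. Mat. Pura Appl. 70 (1965), 1–201.
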